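# The Krause–Zahlten cross number conjecture in fixed rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krause and Zahlten conjectured in 1991 a formula for the cross number of a finite abelian group. For every fixed rank, we prove the formula exactly for all groups whose order has no small prime factor, and up to an additive constant for all groups. There is no restriction on the number, spacing or exponents of the prime factors.

## 1. Introduction

Let $G$ be a nontrivial finite abelian group. The *cross number* of a sequence $S=(g_1,\dots,g_t)$ over $G$ is $\mathsf k(S)=\sum_i1/\operatorname{ord}(g_i)$. Let $\mathsf k(G)$ be its maximum over zero-sum free sequences, and $\mathsf K(G)$ its maximum over minimal zero-sum sequences. Write $G=\bigoplus_i C_{q_i}$ with prime powers $q_i$, and put
$$\mathsf k^*(G)=\sum_i\Big(1-\frac1{q_i}\Big),\qquad \mathsf K^*(G)=\mathsf k^*(G)+\frac1{\exp G}.$$
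Standard constructions give $\mathsf k(G)\ge\mathsf k^*(G)$ and $\mathsf K(G)\ge\mathsf K^*(G)$. Krause and Zahlten [KZ] conjectured that equality always holds.

**Previous results.** The conjecture is known in the following cases.

- It holds for $p$-groups (Geroldinger [Ge]).
- It holds for $C_{p^a}\oplus C_{p^b}\oplus C_q^s$. It also holds for $\bigoplus_{i\le t}C_{p_i^{a_i}}\oplus C_q^s$ with distinct primes, provided that either $t\le3$ and $p_1\cdots p_t\ne30$, or $p_i\ge i^3$ for all $i$ (Geroldinger and Schneider [GS]).
- It holds for the sum of a $p$-group and a cyclic $q$-group, and for $C_{p_1p_2p_3}$ (Kim [Ki]).
- The equality $\mathsf k=\mathsf k^*$ passes from $G$ to $G\oplus P$, where $P$ is a $p$-group with $p\nmid|G|$, in two situations. Either $P$ is cyclic and $\sum_{d\mid\exp G}1/d\le p/(p-1)$ (He [He]), or $P$ has rank two and this sum is less than $(2p+2)/(2p+1)$ [Ki].

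In all these families at most one Sylow subgroup has rank above two, and $\sum_{p\mid |G|}1/p$ is bounded.

For general groups of rank $r$ and exponent $n$, Girard [Gi] proved $\mathsf k(G)=O_r(\omega(n))$, where $\omega(n)$ is the number of distinct prime factors of $n$. His estimates give
$$\mathsf k(C_n^r)=\mathsf k^*(C_n^r)+O_r\big(\omega(n)/\log 2\omega(n)\big).$$
They also show that the error tends to zero when $\omega(n)$ is fixed and the least prime factor of $n$ tends to infinity.

The analogous conjecture for the Davenport constant of $C_n^r$ was recently shown to be false in general, but true for fixed $r$ and large $n$ [GGWZ]. A different conjecture on cross numbers was disproved in [Wa]. Neither result decides the Krause–Zahlten conjecture.

**Theorem 1.** *For every $r\ge1$ there is a constant $C_r$ such that the following holds for every finite abelian group $G$ of rank at most $r$.*

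1. *If every prime factor of $|G|$ is at least $C_r$, then*
$$\mathsf K(G)=\mathsf K^*(G)\qquad\text{and}\qquad\mathsf k(G)=\mathsf k^*(G).$$
*Moreover, every zero-sum free sequence of cross number $\mathsf k(G)$ consists of elements of prime power order.*
2. *In all cases, $\mathsf K(G)\le\mathsf K^*(G)+C_r$ and $\mathsf k(G)\le\mathsf k^*(G)+C_r$.*

Thus, in each rank, the conjecture holds for all groups whose exponent lies in a set of integers of positive density. Both parts go beyond the results above even for cyclic groups. The constant $C_r$ is effective but very large. We do not settle the exact conjecture for groups with small prime factors.

**Method.** We encode the terms of $p$-power order in a function with values in $\mathbb F_p$, whose degree measures the cross number still available at $p$. We must then find a subsum at which several polynomials, over fields of *different* characteristics, are all nonzero. Section 3 does this by turning a degree bound into a probability bound. Section 4 deduces that the remaining terms use at most four fifths of the available cross number. Section 5 completes the proof by induction.

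**Notation and quoted results.** Fix $r$. All groups have rank at most $r$, and implied constants may depend on $r$. We write $G_p$ for the Sylow $p$-subgroup, $g_p$ for the component of $g$ in it, and $G[b]=\{g:bg=0\}$. The least and greatest prime factors of $d$ are $P^-(d)$ and $P^+(d)$, with $P^-(1)=\infty$ and $P^+(1)=1$. A nonzero element is *pure* if its order is a prime power, and *mixed* otherwise. A *subsum* is the sum of a nonempty subsequence.

We use the minimax theorem, Mertens' estimate
$$\sum_{x<p\le y}\frac1p=\log\frac{\log y}{\log x}+O\Big(\frac1{\log x}\Big)\qquad(2\le x\le y),$$
and the theorem of Alon and Dubiner [AD]:

> **(AD)** There is an integer $c=c(r)\ge1$ such that, for every $b\ge1$, any sequence of $cb$ elements of $C_b^r$ has $b$ terms with sum zero.

## 2. Systems

Let $P$ be a finite abelian $p$-group and $F:P\to\mathbb F_p$ a nonzero function. Put $\Delta_gF(x)=F(x)-F(x+g)$. For a possibly empty sequence $B$, let $\Delta_B=\prod_{g\in B}\Delta_g$. Define the *weighted degree*
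$$\sigma(F)=\max\{\mathsf k(B):\Delta_BF\ne0\}.$$

**Lemma 2.** *Suppose that $F(0)\neq0$.*

1. *$\sigma(F)\le\mathsf k^*(P)$.*
2. *If $\mathsf k(B)>\sigma(F)$, then $F(s)\ne0$ for some subsum $s$ of $B$.*
3. *On the vector space $P[p]$, the function $F$ is a polynomial of degree at most $p\,\sigma(F)$.*
4. *If $\sigma(F)<1/p$, then $F$ descends to a function $\bar F$ on $P/P[p]$, and $\sigma(\bar F)\le p\,\sigma(F)$.*

*Proof.* (1) This is the usual group algebra argument; compare [Ge]. Take a basis $e_i$ of $P$, with orders $q_i$. The algebra $\mathbb F_p[P]=\mathbb F_p[y_1,y_2,\dots]/(y_i^{q_i})$, where $y_i=[e_i]-1$, acts on functions by translation. Give $y_i$ weight $1/q_i$. Nonzero monomials then have weight at most $\mathsf k^*(P)$.

If $g=\sum a_ie_i$ has order $Q$, then $t_i=\max(1,q_i/Q)$ divides $a_i$, and $[g]=\prod_i(1+y_i^{t_i})^{a_i/t_i}$. Every monomial of $1-[g]$ therefore has weight at least $1/Q$. Hence $\Delta_B=0$ when $\mathsf k(B)>\mathsf k^*(P)$.

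(2) Expand the identity $\Delta_BF(0)=0$.

(3) Represent the restriction by a polynomial of degree less than $p$ in each variable. Let $x^\alpha$ be one of its monomials of top degree. Differencing $\alpha_i$ times in the $i$th direction, for every $i$, gives a nonzero constant. So $|\alpha|/p\le\sigma(F)$.

(4) We have $\Delta_gF=0$ for all $g\in P[p]$. Lifting a nonzero element of $P/P[p]$ to $P$ multiplies its order by $p$. ∎

A *system* consists of a group $G$, a sequence $T$ over $G$, and a function $F_p:G_p\to\mathbb F_p$ with $F_p(0)\ne0$ for each prime $p$ dividing $|G|$. An element $s\in G$ is *admissible* if $F_p(s_p)\ne0$ for all these $p$. In particular, $0$ is admissible. The system is *free* if no subsum of $T$ is admissible. It is *almost free* if no nonempty proper subsequence has admissible sum.

We write
$$\sigma_p=\sigma(F_p),\qquad A_{p^j}=p^j\sigma_p\quad(j\ge1),$$
and let $x_d$ be the number of terms of $T$ of order $d$.

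## 3. Non-vanishing in several characteristics

**Lemma 3.** *Let $q$ be prime and let $V$ be an $\mathbb F_q$-space of dimension $v$, where $1\le v\le r$. Let $B$ be a concatenation of $\ell$ bases of $V$, where $1\le\ell<q$. Let $\Sigma$ consist of $0$ and the subsums of $B$. For every $D>0$ there is a probability measure $\mu$ on $\Sigma$ such that*
$$\mu(f=0)\le rD/\ell$$
*for every nonzero polynomial $f$ of degree at most $D$.*

*Proof.* First, no nonzero polynomial of degree at most $\ell$ vanishes on $\Sigma$. Indeed, such a polynomial $f$ would be a nonconstant function, since $\ell<q$. Then $\Delta_bf\ne0$ for some $b$ in the last basis. This difference has degree at most $\ell-1$ and vanishes on the set $\Sigma$ formed from the other bases. The assertion follows by induction, the case of no bases being trivial.

Next let $E$ be a power of $q$. We claim that a nonzero polynomial $f$ vanishing to order at least $vE$ at every point of $\Sigma$ has degree greater than $\ell E$. This is the Frobenius proof of the Waldschmidt–Skoda inequality; compare [HH]. There is a unique expansion
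$$f=\sum_{\alpha\in\{0,\dots,E-1\}^v}x^\alpha f_\alpha^E .$$
For $y\in\Sigma$, the order of vanishing lets us write $f=\sum_i(x_i-y_i)^Eg_i$. Expanding each $g_i$ in the same way gives $f_\alpha=\sum_i(x_i-y_i)g_{i,\alpha}$. Thus every $f_\alpha$ vanishes on $\Sigma$. Some $f_\alpha$ is nonzero, and so $\deg f\ge E\deg f_\alpha>\ell E$.

Suppose now that the lemma fails. By the minimax theorem there are $\beta>rD/\ell$, nonzero polynomials $f_i$ of degree at most $D$, and probability weights $\pi_i$ such that
$$\sum_{i:\,f_i(y)=0}\pi_i\ge\beta\qquad\text{for all }y\in\Sigma.$$
The product $\prod_if_i^{\lceil vE\pi_i/\beta\rceil}$ vanishes to order at least $vE$ on $\Sigma$. Its degree is at most $vED/\beta$ plus a quantity independent of $E$. This is less than $\ell E$ for large $E$, contradicting the claim. ∎

**Lemma 4.** *Consider a system and real numbers $M,h\ge1$. Let $\mathcal R$ be a set of at most $h$ prime factors $q$ of $|G|$, each satisfying*
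$$A_q\le M,\qquad q>3rhM.$$
*Let $b\geq1$ have no prime factor in $\mathcal R$, and put $N=b\prod_{q\in\mathcal R}q$.*

1. *Every sequence of at least $4cr^3bh^3M$ elements of $G[N]$ has an admissible subsum.*
2. *If the system is free, then fewer than $4cr^3bh^3M$ prime factors $p$ of $|G|$ satisfy both $p\nmid N$ and $\sum_{d\mid N}x_{pd}>A_p$.*

*Proof.* (1) By (AD), the sequence contains more than $3r^3h^3M$ disjoint nonempty blocks whose sums have zero component in $G[b]$. We work with the sequence of these block sums.

Put $\ell=\lfloor2rhM\rfloor+1\le3rhM$ and $t=rh\ell$. For a subsequence $B$, let $V_q(B)$ be the span of its $q$-components, and let $\rho(B)=\sum_{q\in\mathcal R}\dim V_q(B)\le rh$. The whole sequence satisfies $|B|>t\rho(B)$. Choose a minimal subsequence $B$ with this property.

If $\rho(B)=0$, then $B$ has a term equal to $0$, and we are done. Otherwise, minimality shows that deleting at most $t$ terms of $B$ changes none of the spaces $V_q=V_q(B)$. We can therefore greedily choose disjoint subsequences $B_q$ of $B$, one for each $q$ with $V_q\ne0$, whose $q$-components form $\ell$ bases of $V_q$.

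For each such $q$, let $f_q$ be the product of $F_q|_{V_q}$ with a nonzero linear form. By Lemma 2(3), it is a nonzero polynomial of degree at most $2M$. Independently for each $q$, choose a random subsequence of $B_q$ such that the $q$-component of its sum has the distribution of Lemma 3, with $D=2M$. Let $s$ be the sum of all the chosen terms.

Condition on the choices outside $B_q$, and apply Lemma 3 to the resulting translate of $f_q$. This gives
$$\Pr\big(f_q(s_q)=0\big)\le 2rM/\ell<1/h.$$
So for some choice all the $f_q(s_q)$ are nonzero. Then $s$ is admissible. It is also nonzero, because of the linear factors, so it is a subsum.

(2) For each such $p$, apply Lemma 2(2) to the $p$-components of the terms of orders $pd$ with $d\mid N$. This gives a subsum $s^{(p)}$ of these terms with $F_p(s^{(p)}_p)\ne0$. Different primes use different terms, and $s^{(p)}-s^{(p)}_p\in G[N]$.

If there were at least $4cr^3bh^3M$ such primes, then by (1) some subsum of the elements $s^{(p)}-s^{(p)}_p$ would be admissible. The corresponding sum of the $s^{(p)}$ would be admissible too, contrary to freeness. ∎

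## 4. The main estimate

Call a system *reduced* if it satisfies:

- **(R1)** $\sigma_p\ge1/p$ for every prime $p$ dividing $|G|$;
- **(R2)** every term of $T$ is mixed;
- **(R3)** $x_d\le cP^-(d)$ for all $d>1$.

**Proposition 5.** *There is $Z_r\ge5$ with the following property. Consider a reduced free system with $G\ne0$. Let $p_0=P^-(|G|)$ and let $W\ge\sum_p\sigma_p$. If $\max(W,p_0)\ge Z_r$, then $\mathsf k(T)\le\frac45W$.*

Fix such a system and such a number $W$. In this section "prime" means a prime factor of $|G|$, and the integers $b,d,e,f,m,u,N,Q$ are composed of these primes.

### 4.1. Preliminary bounds

For $d>1$, let $A(d)$ be the maximum of $A_Q$ over the prime powers $Q>1$ dividing $d$. By (R1), $A_{q^j}\ge q^{j-1}\ge1$. We claim that
$$x_d\ll2^{\omega(d)}\min\big(A(d),P^-(d)\big).\tag{1}$$
If $P^-(d)\le3r\omega(d)A(d)$, this follows from (R3). Otherwise $d$ is squarefree, because $q^2\mid d$ implies $q\le A(d)$. Lemma 4(1) then gives $x_d\ll\omega(d)^3A(d)$, which together with (R3) proves (1).

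The next lemma uses a sampling argument in the spirit of dependent random choice.

**Lemma 6.** *Let $M,w,\Pi\ge1$ and $0<\xi,\eta\le1$. Put $h=33w\Pi/(\xi\eta)$, and let $z\ge3rhM$. Let $P^+(b)\le z$. Let $b'$ be either $b$, or $bq_0$ for a prime $q_0>z$ with $A_{q_0}\le M$.*

*Let $\mathcal E$ be a set of squarefree integers $u>1$, coprime to $b'$, such that*
$$P^-(u)>z,\qquad\omega(u)\le w,\qquad A(u)\le M,\qquad\sum_{u\in\mathcal E}\frac1u\le\Pi.$$
*Call a prime $p>z$ rich if $A_p\le M$ and*
$$\sum_{u\in\mathcal E:\ x_{pb'u}\ge\xi M}\frac1u\ge\eta.$$
*Then there are $O(bh^3M)$ rich primes.*

*Proof.* Put $J=8/(\xi\eta)\le z$, and select each $u\in\mathcal E$ independently with probability $J/u$. By Markov's inequality, with probability at least $3/4$ we select at most $4J\Pi$ integers.

For a rich prime $p$, the number of selected $u$ with $x_{pb'u}\ge\xi M$ has mean at least $8/\xi$ and variance at most its mean. By Chebyshev's inequality, it is at least $4/\xi$ with probability at least $1/2$. So there is a selection of at most $4J\Pi$ integers for which this happens for at least a quarter of the rich primes.

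Let $\mathcal R$ consist of the prime factors of the selected integers, together with $q_0$ if present. Then $|\mathcal R|\le h$. With $N=b\prod_{q\in\mathcal R}q$, a quarter of the rich primes satisfy $\sum_{d\mid N}x_{pd}\ge4M>A_p$. At most $h$ of them divide $N$, and Lemma 4(2) bounds the number of the others. ∎

Now let $m$ be $1$ or a prime power. If $m=1$, let $M\ge1$ be arbitrary. If $m>1$, let $M=A_m$. Define
$$y_e=\begin{cases}x_{me}&\text{if }e>1,\ \gcd(e,m)=1\text{ and }A(e)\le M,\\0&\text{otherwise,}\end{cases}$$
and put
$$\Lambda(m,M)=\sum_e\frac{y_e}e,\qquad Z=\max(M,p_0).$$
If $y_e\ne0$, then $e$ is not divisible by the square of any prime greater than $M$. By (1),
$$y_e\ll2^{\omega(e)}\min\big(M,P^-(e)\big).\tag{2}$$

Let $g\ge0$ be a multiplicative function such that $\sum_{j\ge1}g(q^j)q^{-j}\le a/q$ for all primes $q$. For $X\ge Z\ge4$ we have
$$\sum_{P^+(f)\le X}\frac{g(f)\min(M,P^-(f))}{f}\ll_aM\Big(\frac{\log X}{\log Z}\Big)^a.\tag{3}$$
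For the terms with $P^-(f)>\sqrt Z$, this follows from Mertens' estimate. Other terms exist only if $p_0<Z$, in which case $Z=M$. They contribute $O_a(\sqrt M(\log X)^a)$, which is also within the bound.

We estimate $\Lambda(m,M)$ in two ranges.

### 4.2. Orders with a large prime factor

**Lemma 7.** *If $U$ and $Z$ both exceed a constant depending only on $r$, then*
$$\sum_{P^+(e)>Z^U}\frac{y_e}e\le\kappa W+O(M/U),$$
*where $\kappa=0.7$ if $m=1$, and $\kappa=1.7$ otherwise.*

*Proof.* The sum equals $\sum_{p>Z^U}\lambda_p/p$, where
$$\lambda_p=\sum_{P^+(f)<p}\frac{y_{pf}}f .$$
Only primes with $A_p\le M$ and $p\nmid m$ contribute. Consider those in an interval $(X,2X]$ with $X\ge Z^U$. Put
$$L=\frac{\log X}{\log Z},\qquad z=Z^{\sqrt L}=X^{1/\sqrt L}.$$
Since $U$ and $Z$ are large,
$$M\le z^{1/100},\qquad z\le X^{1/100},\qquad L\le\exp\sqrt L\le z^{1/1000}.$$
If $m=q^j$ with $j\ge2$, then $m\le M^2$. Hence either $m\le z$, or $m$ is a prime greater than $z$ with $A_m=M$.

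By (2) and (3), we always have $\lambda_p\ll ML^4$. We claim that, apart from $O(X^{3/4})$ exceptional primes in $(X,2X]$,
$$\lambda_p\le\kappa A_p+O(M/L).\tag{4}$$
Write $f=bu$ with $P^+(b)\le z<P^-(u)$, and split $\lambda_p$ into three parts.

*Part (i): $b>X^{1/10}$ or $\omega(u)>\sqrt L$.* Here $b^{1/\log z}3^{\omega(u)}\ge\exp(\sqrt L/10)$. The multiplicative function
$$g(f)=2^{\omega(f)}b^{1/\log z}3^{\omega(u)}$$
satisfies the hypothesis of (3) with an absolute constant $a$, because $q^{1/\log z}\le\min(3,\sqrt q)$ for $q\le z$. This part is therefore $O(ML^a\exp(-\sqrt L/10))=O(M/L)$.

*Part (ii): $b\le X^{1/10}$ and $u=1$.* Declare $p$ exceptional if $\sum_{b\mid N}y_{pb}>A_p$ for some $N\le X^{1/3}$ with $P^+(N)\le z$. For a given $N$, apply Lemma 4(2) to the integer $mN$ with $h=1$. Take $\mathcal R=\emptyset$ if $m\le z$, and $\mathcal R=\{m\}$ otherwise. This shows that $N$ accounts for $O(zNM)$ exceptional primes. In total there are $O(zMX^{2/3})=O(X^{3/4})$ of them.

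Suppose that $p$ is not exceptional. Choose $N_1,N_2$ independently and uniformly from all the integers in $[1,X^{1/6}]$. Let $N$ be the largest divisor of $N_1N_2$ composed of primes at most $z$ that divide $|G|$. For each $b\geq2$ in this part, $\pi_b=\Pr(b\mid N_1)$ satisfies $0.99/b\le\pi_b\le1/2$. Hence
$$\Pr(b\mid N)\ge\pi_b(2-\pi_b)\ge1.48/b.$$
Taking expectations in $\sum_{b\mid N}y_{pb}\le A_p$ shows that the terms with $b\ge2$ contribute at most $0.7A_p$. The remaining term $y_p$ is at most $A_p$, and by (R2) it is zero when $m=1$. So this part is at most $\kappa A_p$.

*Part (iii): $b\le X^{1/10}$, $u>1$ and $\omega(u)\le\sqrt L$.* Let $\mathcal E$ consist of the squarefree $u>1$ that are coprime to $m$, have all prime factors in $(z,2X]$, and satisfy $\omega(u)\le\sqrt L$ and $A(u)\le M$. For each $b$, apply Lemma 6 with
$$b'=mb,\qquad w=\sqrt L,\qquad\Pi=O(\sqrt L),\qquad\xi=1/M,\qquad\eta=z^{-1/100}.$$
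The integer called $b$ in that lemma is $mb$ if $m\le z$, and $b$ otherwise. We have $h\ll z^{0.021}$, so the condition $z\ge3rhM$ holds.

Each $b$ gives $O(z^2b)$ rich primes. Declare them all exceptional; there are $O(z^2X^{1/5})$ in total. For any other prime, (2) bounds this part by
$$O\Big(M2^{\sqrt L}\eta\sum_{P^+(b)\le z}\frac{2^{\omega(b)}}b\Big)=O\big(Mz^{-0.009}\log^2z\big)=O(M/L).$$

This proves (4). Summing over $X=2^iZ^U$ with $i\ge0$ gives
$$\sum_{p>Z^U}\frac{\lambda_p}p\le\kappa W+O\Big(M\sum_{p>Z^U}\frac{\log Z}{p\log p}\Big)+O\Big(M\sum_XX^{-1/4}\log^4X\Big).$$
Both error terms are $O(M/U)$. ∎

### 4.3. Orders with no large prime factor

**Lemma 8.** *Fix $U\ge2$ and $0<\varepsilon\le1$. There is $C=C(r,U,\varepsilon)$ such that, whenever $Z$ is sufficiently large in terms of $r,U,\varepsilon$,*
$$\sum_{P^+(e)\le Z^U}\frac{y_e}e\le\begin{cases}\varepsilon M&\text{if }m=1,\\ CW+\varepsilon M&\text{if }m>1.\end{cases}$$

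*Proof.* Constants in this proof may depend on $r,U,\varepsilon$, and $o(\cdot)$ refers to $Z\to\infty$. Put $z_0=Z/\log^3Z$ and $z=Z\log Z$.

Integers with $P^-(e)\le z_0$ occur only if $Z=M$. By (2), they contribute $O(z_0\log^2Z)=o(M)$. By (2) and Mertens' estimate, those with $z_0<P^-(e)\le z$ contribute
$$O\Big(M\sum_{z_0<q\le z}\frac1q\Big)=o(M).$$

The other contributing integers are squarefree, with all prime factors in $(z,Z^U]$. The sum of $4^{\omega(e)}/e$ over all such integers, including $1$, is at most a constant $\Pi=\Pi(U)$. By (2), we can choose constants $w\ge1$ and $0<\xi\le1$ so that the integers with $\omega(e)>w$ or $y_e<\xi M$ contribute at most $\varepsilon M/3$.

Let $\mathcal E^*$ be the set of integers that remain. On it we have $\xi M\le y_e\le C_1M$ for a constant $C_1\ge1$. It remains to bound $C_1M\sum_{e\in\mathcal E^*}1/e$.

*Case $m=1$.* Let $\mathcal E$ consist of all squarefree $u>1$ with prime factors in $(z,Z^U]$, with $\omega(u)\le w$ and $A(u)\le M$. By (R2), every $e\in\mathcal E^*$ can be written as $pu$, where $p>z$, $A_p\le M$ and $u\in\mathcal E$.

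Apply Lemma 6 with $b=b'=1$ and $\eta=\varepsilon/(3C_1\Pi)$. Here $h$ is constant, so $z\ge3rhM$ for large $Z$. There are $O(M)$ rich primes, all greater than $z$. Separating the rich primes from the others gives
$$\sum_{e\in\mathcal E^*}\frac1e\le\eta\Pi+O(M/z)=\frac{\varepsilon}{3C_1}+o(1),$$
as required.

*Case $m>1$.* Put $\theta=\xi/(4cr^3w^3)$, and call a prime $q$ *heavy* if $A_q>\theta M$. The sum of the reciprocals of the heavy primes is at most $W/(\theta M)$.

Suppose that $e\in\mathcal E^*$ has no heavy prime factor. Then $\theta M\ge1$. Project the terms of order $me$ to $G[e]$; there are at least $\xi M$ of them. Apply Lemma 4(1) to these projections, with $b=1$, $h=w$, and $\theta M$ in place of $M$. We obtain a subsum $s^{(e)}$ of the terms of order $me$ such that $F_q(s^{(e)}_q)\ne0$ for every $q\mid e$.

There cannot be more than $M=A_m$ pairwise coprime integers $e$ of this kind. Otherwise Lemma 2(2), applied to the components of the $s^{(e)}$ in $G[m]$, would give an admissible subsum of $T$. Taking a maximal pairwise coprime family, we find at most $wM$ primes, all greater than $z$, such that every $e$ of this kind is divisible by one of them. Therefore
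$$\sum_{e\in\mathcal E^*}\frac1e\le\Pi\Big(\frac W{\theta M}+\frac{wM}z\Big)=\frac{\Pi W}{\theta M}+o(1).$$
The lemma follows with $C=C_1\Pi/\theta$. ∎

### 4.4. Proof of Proposition 5

Let $\varepsilon>0$. Choose $U$ large in Lemma 7 and then apply Lemma 8. For $Z$ sufficiently large in terms of $r$ and $\varepsilon$, we obtain
$$\Lambda(1,M)\le0.7W+\varepsilon M.\tag{5}$$
In the same way, there is a constant $C=C(r)\ge2$ such that
$$\Lambda(Q,A_Q)\le CW+0.01A_Q\tag{6}$$
for every prime power $Q>1$ for which $\max(A_Q,p_0)$ is sufficiently large.

For $Q=q^j$ with $j\ge3$ we need a smaller error term. In this case $M=A_Q\ge q^2$, so $Z=M$, and (R3) gives $y_e\le cq\le c\sqrt M$. Take $U=\log^2M$. The integers with $P^+(e)\le Z^U$ contribute $O(\sqrt M\log^3M)$. So Lemma 7 gives, for large $A_Q$,
$$\Lambda(Q,A_Q)\le CW+O\big(A_Q/\log^2A_Q\big).\tag{7}$$

Now set $M=100CW$ and take $Z_r$ sufficiently large. If $M<1$, no order $d$ satisfies $A(d)\le M$. If $M\ge1$, then by (5) with $\varepsilon=10^{-4}/C$, the terms with $A(d)\le M$ have total cross number at most $0.71W$.

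Every other order of a term has the form $d=Qe$, where $Q$ is a prime power, $\gcd(Q,e)=1$ and $A_Q=A(d)>M$. By (R2), $e>1$. Thus
$$\mathsf k(T)\le0.71W+\sum_{Q:\,A_Q>M}\frac{\Lambda(Q,A_Q)}Q .$$
For these $Q$ we have $\max(A_Q,p_0)\ge Z_r$. Use (6) when $Q$ is a prime or the square of a prime, and (7) otherwise.

For each prime $q$, summing a geometric series gives $\sum_{j:\,A_{q^j}>M}q^{-j}\le2\sigma_q/M$. So the terms $CW$ contribute at most $2CW^2/M=0.02W$.

The terms $0.01A_Q$ in (6) contribute at most $0.02\sum_q\sigma_q\le0.02W$.

Finally, for fixed $q$, the numbers $A_Q$ to which we apply (7) are at least $Z_r$ and form a geometric progression of ratio $q$. Hence the errors in (7) contribute
$$O\Big(\sum_q\sigma_q\sum_{i\ge0}\frac1{(\log Z_r+i\log2)^2}\Big)=O\Big(\frac W{\log Z_r}\Big).$$
Altogether $\mathsf k(T)\le\big(0.75+O(1/\log Z_r)\big)W\le\frac45W$. ∎

## 5. Proof of Theorem 1

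Define the *defect* of a system to be $\delta=\mathsf k(T)-\sum_p\sigma_p$. Let $n(T)$ be the least common multiple of the orders of the terms. Call the system *rough* if all prime factors of $|G|$ are at least $Z_r$.

**Theorem 9.**

1. *Every free system has $\delta\le Z_r$.*
2. *Every rough free system has $\delta\le0$, with strict inequality if $T$ has a mixed term.*
3. *Every rough almost free system with $T$ nonempty has $\delta\le1/n(T)$.*

*Proof.* We use three operations. The first is the amalgamation used in [KZ] and [Gi].

*Merging.* Suppose that $d>1$ and $x_d>cp$, where $p=P^-(d)$. Apply (AD) to the elements $(d/p)g\in G[p]$, where $g$ runs over the terms of order $d$. We find $p$ of these terms whose sum has order dividing $d/p$. Replace them by their sum.

This preserves freeness and almost freeness, and does not decrease $\delta$. At least one term of order $d$ remains, so $n(T)$ is unchanged.

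*Absorbing.* Let $g\in G_p$ be a term that is not admissible, so that $F_p(g)=0$. Delete $g$ and replace $F_p$ by $\Delta_gF_p$. The new function is nonzero at $0$, and its weighted degree is at most $\sigma_p-1/\operatorname{ord}(g)$. So $\delta$ does not decrease.

If $s$ is admissible in the new system, then $s$ or $s+g$ was admissible in the old one. Hence freeness and almost freeness are preserved.

*Splitting.* Suppose that $p$ divides $|G|$ and $\sigma_p<1/p$. We form two systems. The first lives on $\bigoplus_{q\ne p}G_q$, and its sequence $T^0$ consists of the terms of order prime to $p$. The second is the image $\bar T$ of $T$ in $G/G[p]$, with $F_p$ replaced by the function $\bar F_p$ of Lemma 2(4). It is free, or almost free, whenever the original system is.

Let $\delta^0$ and $\bar\delta$ be their defects. Passing to $\bar T$ divides the order of every term outside $T^0$ by $p$. So $\bar\delta\ge\delta^0+p(\delta-\delta^0)$, that is,
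$$\delta\le\Big(1-\frac1p\Big)\delta^0+\frac1p\,\bar\delta.\tag{8}$$

We now prove each assertion by induction on $|G|+|T|$. The case $G=0$ is immediate.

(1) If one of the operations applies, use induction, together with (8) in the case of splitting. Otherwise the system is reduced. Proposition 5 with $W=\max(\sum_p\sigma_p,Z_r)$ then gives $\delta\le Z_r$.

(2) The same argument with $W=\sum_p\sigma_p$ gives $\delta\le0$, and gives $\delta<0$ in the reduced case. Merging and absorbing never remove the last mixed term. So only splitting needs attention for the strict inequality.

Suppose that splitting at $p$ applies and that $\delta=0$. By (8), $\delta^0=\bar\delta=0$. By induction, neither $T^0$ nor $\bar T$ has a mixed term. In a free system, the terms lying in $G_q$ have total cross number at most $\sigma_q$, by Lemma 2(2). Since $\delta^0=0$, the sequence $T^0$ already attains this bound for every $q\ne p$. A mixed term of $T$ would become an additional pure term of $\bar T$ in one of these groups $G_q$, which is impossible.

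(3) Restriction to a subgroup does not increase weighted degrees, so we may assume that $T$ generates $G$. Put $n=n(T)=\exp G$. If $|T|=1$, then $\mathsf k(T)=1/n$. If the system is free, use (2). We may therefore assume that the total sum of $T$ is admissible and that no single term is.

If we can merge, or absorb without changing $n$, use induction. If we can split at $p$, then $T^0\ne T$, so the first system is free and $\delta^0\le0$. Also $n(\bar T)=n/p$, so $\bar\delta\le p/n$ by induction. Then (8) gives $\delta\le1/n$.

In the remaining case (R1) and (R3) hold. Moreover, any pure term $g$, of order $p^j$ say, is the only term whose order is divisible by $p^j$. So there is at most one pure term for each prime. We must have $j\ge2$: otherwise $g$ would be the $p$-component of the total sum, and hence admissible.

Delete all the pure terms, or one arbitrary term if there are none. Put $W=\sum_p\sigma_p$ and $p_0=P^-(|G|)$. The deleted terms have total cross number at most
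$$\sum_{p\mid n}\frac1{p\,p_0}\le\frac W{p_0}\le\frac W5.$$
What remains is a reduced free system. Proposition 5 now gives $\mathsf k(T)\le W$, so $\delta\le0$. ∎

*Proof of Theorem 1.* Put $C_r=Z_r+1$, and take each $F_p$ to be the indicator function of $0$. Then only $0$ is admissible, and $\sum_p\sigma_p\le\mathsf k^*(G)$ by Lemma 2(1). Zero-sum free sequences give free systems, so parts (1) and (2) of Theorem 9 prove all the assertions about $\mathsf k(G)$. Deleting a term from a minimal zero-sum sequence shows that $\mathsf K(G)\le\mathsf k(G)+1$. This completes part 2.

Finally, suppose that all prime factors of $|G|$ are at least $C_r$. Let $T$ be a minimal zero-sum sequence, and let $H$ be the subgroup it generates. Theorem 9(3), applied in $H$, gives
$$\mathsf k(T)\le\mathsf k^*(H)+\frac1{\exp H}.$$
The invariant factors of $H_p$, listed in decreasing order, are bounded termwise by those of $G_p$. Hence
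$$\mathsf k^*(G)-\mathsf k^*(H)\ge\sum_p\Big(\frac1{\exp H_p}-\frac1{\exp G_p}\Big)\ge\frac1{\exp H}-\frac1{\exp G}.$$
The last step uses $\prod a_p-\prod b_p\le\sum(a_p-b_p)$ for $0\le b_p\le a_p\le1$. Thus $\mathsf k(T)\le\mathsf K^*(G)$. ∎

**Remark.** The dependence on the rank cannot be removed from Theorem 9. For fixed distinct primes $p,q$, Barrington, Beigel and Rudich [BBR] construct an integer polynomial $f$ of degree $O(\sqrt t)$ whose only zero modulo $pq$ on $\{0,1\}^t$ is the origin. Take $F_p=1-f^{p-1}$ and $F_q=1-f^{q-1}$, and let $T$ be the standard basis of $C_{pq}^t$. This is a free system with defect $t/(pq)-O(\sqrt t)$. It is not a counterexample to the Krause–Zahlten conjecture. It does show that a proof in unbounded rank must use more about the pure terms than their weighted degree.
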